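\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}

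\begin{document}

\title{Monodromic Fullness of Curves Depends on the Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H30; Secondary: 11G30, 12E25, 57K20}
\keywords{outer Galois representation, mapping class group, Frattini subgroup}

\begin{abstract}
Matsumoto and Tamagawa asked whether having a large Galois image in the outer automorphism group of the pro-$\ell$ fundamental group of a curve is independent of $\ell$, as it is for Tate modules of elliptic curves. We show that the answer is no in every genus $g\geq 2$, with any number of punctures. In large genus, the behavior can be prescribed at any finite set of primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and setting}
The following notation is used in all sections.

\begin{itemize}
\item $g,r\geq 0$ are integers with $2g-2+r>0$, and $\ell,p$ are primes;
\item $S_g$ is a closed oriented surface of genus $g$;
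\item $\pi_{g,r}$ is the fundamental group of $S_g$ with $r$ points removed, and $\pi_{g,r}^{(\ell)}$ is its pro-$\ell$ completion;
\item $\Mod_{g,r}$ is the pure mapping class group of the punctured surface, and $T_\gamma$ is the Dehn twist about a simple closed curve $\gamma$;
\item $\Gamma_{g,r}^{(\ell)}$ is the closure of the image of $\Mod_{g,r}$ in $\Out(\pi_{g,r}^{(\ell)})$;
\item $k\subseteq\CC$ is a number field, and $G_k=\Gal(\kbar/k)$;
\item a \emph{curve of type $(g,r)$} over $k$ is the complement $X$ of $r$ distinct $k$-points in a smooth, projective, geometrically connected curve of genus $g$;
\item $\rho_{X,\ell}\colon G_k\to\Out(\pi_{g,r}^{(\ell)})$ is the outer action of $G_k$ on the geometric pro-$\ell$ fundamental group of $X$.
\end{itemize}

We drop $r$ from the notation when $r=0$. The map $\rho_{X,\ell}$ depends on an identification of $X(\CC)$ with the punctured surface, but only up to conjugation by $\Mod_{g,r}$. Following Hoshi \cite{Hoshi11}, we call $X$ \emph{$\ell$-monodromically full}, or \emph{$\ell$-full}, if $\rho_{X,\ell}(G_k)$ contains $\Gamma^{(\ell)}_{g,r}$. We call it \emph{quasi-$\ell$-full} if $\rho_{X,\ell}(G_k)$ contains an open subgroup of $\Gamma^{(\ell)}_{g,r}$.

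A \emph{family} will mean a family of curves of type $(g,r)$ over a smooth, geometrically connected variety $B$ over a number field. Its \emph{monodromy group} is the image of $\pi_1(B(\CC))$ in $\Mod_{g,r}$.

\subsection{Overview of the problem}
Suppose that the $\ell$-adic Galois image of an elliptic curve over $k$ contains $\SL_2(\ZZ_\ell)$ for one prime $\ell$. By Serre's theorem \cite{Serre72}, it then contains an open subgroup of $\SL_2(\ZZ_\ell)$ for every $\ell$, and the whole group for almost every $\ell$. Matsumoto and Tamagawa \cite{MT} proved that $\ell$-full curves of every type exist, and they asked whether Serre's theorem has an analog for them. We state their problem in the form studied in \cite{Hoshi13}.

\begin{question}[Matsumoto--Tamagawa]\label{q}
Let $X$ be a curve of type $(g,r)$ over a number field. Are the following conditions equivalent?
\begin{enumerate}
\item[(i)] $X$ is quasi-$\ell$-full for every $\ell$.
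\item[(ii)] $X$ is $\ell$-full for some $\ell$.
\item[(iii)] $X$ is $\ell$-full for all but finitely many $\ell$.
\end{enumerate}
\end{question}

Hoshi \cite{Hoshi13} treated genus zero. There (ii) and (iii) are equivalent, but a curve of type $(0,4)$ can satisfy them without satisfying (i). His arguments rest on the arithmetic of the cross-ratios of the punctures, which have no counterpart on a proper curve.

To our knowledge, Question~\ref{q} has remained open in every genus $g\geq 2$. For $g\geq 3$, Hain and Matsumoto \cite{HM} related Zariski density of the Galois action on the unipotent fundamental group to the $\ell$-adic class of the Ceresa cycle. The nonvanishing of that class is expected to be independent of $\ell$, so their work does not suggest a counterexample. Nevertheless, there is one for every type with $g\geq 2$.

\begin{thm}\label{main}
Let $g\geq 2$ and $r\geq 0$, and let $\Sigma$ be a finite set of odd primes. Then there is a curve of type $(g,r)$ over a number field that is $\ell$-full for every $\ell\in\Sigma$ but is not quasi-$2$-full. For $(g,r)=(2,0)$, one may take the smooth projective model of
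\[ y^2=x(x^4-1)(x-t) \]
for any $t\in\QQ$ outside a thin set depending on $\Sigma$.
\end{thm}

In large genus, the prime $2$ can be replaced by any finite set of primes.

\begin{thm}\label{prescribed}
Let $P$ be a nonempty finite set of primes. Let $N$ be the product of the odd primes in $P$, multiplied by $4$ if $2\in P$. Suppose that $g\geq 4N^2$ or that $g\equiv -2\pmod{2N}$. Then for any $r\geq 0$ and any finite set of primes $\Sigma$ disjoint from $P$, there is a curve of type $(g,r)$ over a number field that is $\ell$-full for every $\ell\in\Sigma$ and is not quasi-$p$-full for any $p\in P$. If $g\equiv -2\pmod{2N}$ and $r=0$, there is such a curve over $\QQ$.
\end{thm}

For instance, some curve of genus $4$ over $\QQ$ is $2$-full but not quasi-$3$-full. For families we can control all primes at once, and we can say exactly which sets of exceptional primes occur.

\begin{thm}\label{families}
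For a family of type $(g,0)$, let $\mathcal E$ be the set of primes $\ell$ such that the closure of its monodromy group in $\Gamma_g^{(\ell)}$ is not open. If $g\geq 3$, then $\mathcal E$ is either finite or the set of all primes. Conversely, for $P$ and $g$ as in Theorem~\ref{prescribed}, there is a family with $\mathcal E=P$.
\end{thm}

\begin{remark}
The failure at $p$ is not visible in the size of the Galois image on the Jacobian. If $X$ is $\ell$-full, the $\ell$-adic image contains $\Sp_{2g}(\ZZ_\ell)$. The Mumford--Tate conjecture then holds at $\ell$, hence at every prime \cite[Theorem~4.3]{LP}, and the $p$-adic image is open in $\GSp_{2g}(\ZZ_p)$.
\end{remark}

\subsection{Our strategy of proof}
Our curves carry a map to $\PP^1$ whose ramification indices over three or four points are all divisible by $p$. Such a map singles out a Galois-stable subspace in the cohomology of an \'etale cover of $p$-power degree, and this rules out quasi-$p$-fullness (Proposition~\ref{obstruction}). The representations involved are the Prym representations of Looijenga \cite{Looijenga}. A related topological obstruction to finite index monodromy appears in work of Banerjee \cite{Banerjee}.

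The main point is that this ramification condition has no effect at the other primes. The monodromy group of the resulting family may contain only a power of a Dehn twist, but the exponent is prime to $\ell$. A Dehn twist generates a pro-$\ell$ subgroup of $\Gamma^{(\ell)}_g$, so nothing is lost there. In Section~\ref{sec:main} we apply this observation to the Humphries generators, using a Hurwitz space of covers of degree four. In Section~\ref{sec:prescribed} we combine it with the Fulton--Hansen connectedness theorem, using trigonal curves.

To pass from families to single curves, we use an open Frattini subgroup and Hilbert's irreducibility theorem. This method is due to Serre \cite[\S10.6]{SerreMW} for $\ell$-adic Lie groups and to \cite{MT} for outer representations. Benedetto, Ghioca, Juul, and Tucker \cite{BGJT} use it for iterated Galois groups. As they do, we bound the geometric part of the group by topology and the arithmetic part by the Hermite--Minkowski theorem.

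\section{Specialization and an obstruction to openness}\label{sec:prelim}

From now on, $g\geq 2$. We write $\Phi(G)$ for the Frattini subgroup of a profinite group $G$, and we use the following standard facts (see \cite{RZ}). A closed subgroup mapping onto $G/\Phi(G)$ equals $G$. If $G_0$ is closed and normal in $G$, then $\Phi(G_0)\subseteq\Phi(G)$. A pro-$\ell$ group is finitely generated exactly when its Frattini subgroup is open. Finally, the subgroup of $\Out(\pi^{(\ell)}_{g,r})$ acting trivially on $H_1(\pi_{g,r},\FF_\ell)$ is an open normal pro-$\ell$ subgroup.

The first result is essentially contained in \cite{MT} and \cite{Hoshi11}. We prove it in the form we need.

\begin{prop}\label{specialize}
Let $\mathcal X\to B$ be a family over $k$ with monodromy group $H$, and let $\Sigma$ be a finite set of primes. Then there is a closed point $b\in B$ such that, for every $\ell\in\Sigma$, the group $\rho_{\mathcal X_b,\ell}(G_{k(b)})$ contains the closure $\overline H_\ell$ of $H$ in $\Gamma^{(\ell)}_{g,r}$. If $B$ is open in an affine space, this holds for all $b\in B(k)$ outside a thin set.
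\end{prop}

\begin{proof}
The family defines a continuous homomorphism $\pi_1^{\mathrm{et}}(B)\to\Out(\pi^{(\ell)}_{g,r})$. It sends the geometric fundamental group onto $\overline H_\ell$, and its restriction to a closed point $b$ is $\rho_{\mathcal X_b,\ell}$. Let $\Pi_\ell$ be its image.

We first show that $\Pi_\ell$ is finitely generated. Fix a closed point $b_0$, and a finite extension $K$ of $k(b_0)$ such that $\rho_{\mathcal X_{b_0},\ell}(G_K)$ is pro-$\ell$. By Grothendieck's specialization theorem, this representation is unramified outside a finite set of primes. By the Hermite--Minkowski theorem, its image therefore has only finitely many open subgroups of index $\ell$, and so is finitely generated. The group $\overline H_\ell$ is also finitely generated, because $\pi_1(B(\CC))$ is. These two groups generate an open subgroup of $\Pi_\ell$, which proves the assertion.

Now $\Pi_\ell$ has a finitely generated open normal pro-$\ell$ subgroup, so $\Phi(\Pi_\ell)$ is open. The image $Q$ of $\pi_1^{\mathrm{et}}(B)$ in $\prod_{\ell\in\Sigma}\Pi_\ell/\Phi(\Pi_\ell)$ is thus finite. Apply Hilbert's irreducibility theorem \cite[Chapter~9]{SerreMW}, after choosing a generically finite dominant rational map from $B$ to an affine space. This gives a closed point $b$ for which $G_{k(b)}\to Q$ is onto. If $B$ is open in an affine space, any rational point outside a thin set will do. For such a point, $G_{k(b)}$ maps onto each $\Pi_\ell/\Phi(\Pi_\ell)$, hence onto each $\Pi_\ell$.
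\end{proof}

\begin{defin}
A subgroup $H\subseteq\Mod_g$ is \emph{$\ell$-dense} if it maps onto every finite quotient of $\Mod_g$ in which all Dehn twists have $\ell$-power order.
\end{defin}

\begin{lemma}\label{dense}
If $H\subseteq\Mod_g$ is $\ell$-dense, then its preimage in $\Mod_{g,r}$ has dense image in $\Gamma^{(\ell)}_{g,r}$.
\end{lemma}

\begin{proof}
Let $G$ be a finite continuous quotient of $\Gamma^{(\ell)}_{g,r}$, and let $G_0\subseteq G$ be the image of the kernel of $\Mod_{g,r}\to\Mod_g$. Dehn twists act unipotently on $H_1(\pi_{g,r},\FF_\ell)$, so they have $\ell$-power order in $G$. Every Dehn twist in $\Mod_g$ lifts to one in $\Mod_{g,r}$. Hence $H$ maps onto $G/G_0$, and its preimage maps onto $G$.
\end{proof}

We turn to the obstruction. Let $\chi\colon\pi_g^{(p)}\to\Qpbar^{\times}$ be a character of finite order, possibly trivial, and put
\[ W_\chi=H^1(\pi_g^{(p)},\chi)=H^1(S_g,\chi). \]
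This space has dimension $2g$ if $\chi$ is trivial, and $2g-2$ otherwise. Automorphisms of $\pi_g^{(p)}$ that fix $\chi$ act on $W_\chi$, and inner automorphisms act by scalars. So the stabilizer of $\chi$ in $\Out(\pi^{(p)}_g)$ acts on the set of subspaces of $W_\chi$.

\begin{lemma}\label{irreducible}
No open subgroup of $\Gamma_g^{(p)}$ fixes both $\chi$ and a nonzero proper subspace of $W_\chi$.
\end{lemma}

\begin{proof}
Finite index subgroups of $\Sp_{2h}(\ZZ)$ are absolutely irreducible for all $h\geq 1$. This settles the case $\chi=1$.

Otherwise, $\chi$ factors through intersection with a primitive homology class. Hence there is a subsurface $S'\subseteq S_g$ of genus $g-1$, with one boundary component, such that $\chi$ is trivial on $S'$ and nontrivial on its complement. By duality, $H^2(S_g,S';\chi)=0$. The restriction map $W_\chi\to H^1(S',\Qpbar)$ is therefore onto, and it is an isomorphism because the dimensions agree. Mapping classes supported in $S'$ fix $\chi$ and induce all of $\Sp_{2g-2}(\ZZ)$ on $H^1(S',\Qpbar)$. The lemma follows.
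\end{proof}

\begin{prop}\label{obstruction}
Let $C$ be a curve of type $(g,0)$ over $k$, and let $q>1$ be a power of $p$. Let $\varphi\colon C_{\kbar}\to\PP^1$ be a nonconstant map whose ramification indices over a set $Z\subseteq\Aff^1(\kbar)$ are all divisible by $q$. Assume one of the following:
\begin{enumerate}
\item[(a)] $q\geq 3$ and $|Z|=3$;
\item[(b)] $q=2$, $|Z|=4$, and $g\geq 3$;
\item[(c)] $q=2$, and $Z$ is the set of roots of $x^4-1$.
\end{enumerate}
Then $C$ is not quasi-$p$-full.
\end{prop}

\begin{proof}
Let $Y$ be the smooth projective model of $y^q=\prod_{z\in Z}(x-z)^{e_z}$, where the exponents are $1,1,q-2$ in case (a) and are all $1$ otherwise. Then $Y\to\PP^1$ is a $\mu_q$-cover branched exactly over $Z$. Fix a faithful character $\omega$ of $\mu_q$. An Euler characteristic count shows that the $\omega$-eigenspace $W_0$ of $H^1(Y,\Qpbar)$ has dimension $|Z|-2$.

By the hypothesis on $\varphi$, the normalization $\widetilde C$ of $C\times_{\PP^1}Y$ is an \'etale $\mu_q$-torsor over $C$, possibly disconnected. The $\omega$-eigenspace of $H^1(\widetilde C,\Qpbar)$ is $W_\chi$ for a character $\chi$ of order dividing $q$. Pullback along the finite surjection $\widetilde C\to Y$ embeds $W_0$ in $W_\chi$.

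All these maps are defined over a finite extension $k'$ of $k(\mu_q)$. The action of $G_{k'}$ on the eigenspace agrees, up to scalars, with the action induced by $\rho_{C,p}$. So $\rho_{C,p}(G_{k'})$ fixes $\chi$ and $W_0$. In cases (a) and (b), we have $0<\dim W_0<2g-2$. In case (c), the automorphism $(x,y)\mapsto(ix,y)$ of $Y$ has eigenvalues $\pm i$ on $W_0$. After enlarging $k'$, we replace $W_0$ by one of its eigenlines.

If $C$ were quasi-$p$-full, then $\rho_{C,p}(G_{k'})$ would contain an open subgroup of $\Gamma^{(p)}_g$. This contradicts Lemma~\ref{irreducible}.
\end{proof}

These results combine into the criterion used for both main theorems.

\begin{thm}\label{criterion}
Let $\Sigma$ and $P$ be finite sets of primes, and let $\mathcal C\to B$ be a family of type $(g,0)$ over $k$. Suppose that its monodromy group is $\ell$-dense for each $\ell\in\Sigma$. Suppose also that, for each $p\in P$, every closed fiber admits a map as in Proposition~\ref{obstruction}. Then for every $r\geq 0$, there is a curve of type $(g,r)$ over a number field that is $\ell$-full for all $\ell\in\Sigma$ and is not quasi-$p$-full for any $p\in P$. If $r=0$ and $B$ is open in an affine space, one may take $\mathcal C_b$ for any $b\in B(k)$ outside a thin set.
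\end{thm}

\begin{proof}
Let $B_r$ parametrize $r$-tuples of distinct points in the fibers of $\mathcal C\to B$. It carries a family of type $(g,r)$. By the Birman exact sequence, the monodromy group of this family is the preimage in $\Mod_{g,r}$ of that of $\mathcal C\to B$. Lemma~\ref{dense} and Proposition~\ref{specialize} give a fiber $X$ that is $\ell$-full for all $\ell\in\Sigma$.

Let $C$ be the smooth completion of $X$. Filling in the punctures carries $\rho_{X,p}$ to $\rho_{C,p}$, and it maps $\Gamma^{(p)}_{g,r}$ onto $\Gamma^{(p)}_g$. If $X$ were quasi-$p$-full for some $p\in P$, then $C$ would be too, contrary to Proposition~\ref{obstruction}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{A Hurwitz space of covers of degree four}
In this subsection, $g\geq 3$. A \emph{chain} is a sequence of simple closed curves in which consecutive curves cross once and all other pairs are disjoint. We use Humphries's theorem in the following form.

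\begin{lemma}\label{humphries}
Let $\gamma_1,\dots,\gamma_{2g}$ be a chain on $S_g$. Let $\gamma_0$ be a simple closed curve that crosses $\gamma_4$ once and is disjoint from the other $\gamma_j$. Then $T_{\gamma_0},\dots,T_{\gamma_{2g}}$ generate $\Mod_g$.
\end{lemma}

\begin{proof}
Any two chains of length $2g$ differ by a homeomorphism \cite[\S1.3.3]{FM}, so we may assume the chain is the standard one. The complement of a regular neighborhood of the curves $\gamma_j$ with $j\neq 0,4$ is a pair of pants. Hence $\gamma_0$, being nonseparating, is isotopic to one of the two boundary curves of a neighborhood of $\gamma_1\cup\gamma_2\cup\gamma_3$. The hyperelliptic involution preserving the chain interchanges these two curves. In either case we have the Humphries generators \cite[Theorem~4.14]{FM}.
\end{proof}

Let $C_1\to\PP^1$ be the double cover branched at $1,2,\dots,2g$, and let $E\to\PP^1$ be the double cover branched at $1,2,3,4$. Their genera are $g-1$ and $1$. The circle $O=\{|x-3/2|=1\}$ encloses two branch points of each cover. It therefore lifts homeomorphically to circles $O_1\subseteq C_1$ and $O_E\subseteq E$.

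Divide $O$ into a short arc $\sigma$ in the upper half-plane, with endpoints $b_1,b_2$, and the complementary arc $\beta$. Cut $C_1$ and $E$ along the lifts of $\sigma$ in $O_1$ and $O_E$, and glue the two slits crosswise. This produces a connected surface $C$ of genus $g$ and a branched cover $\varphi\colon C\to\PP^1$ of degree four. It has ramification type $(2,2)$ over $1,2,3,4$, and simple branching over the $2g-2$ points $5,\dots,2g,b_1,b_2$. With a suitable numbering of the sheets, its permutation group contains $(12)$, $(12)(34)$, and $(23)$. This group is thus the full symmetric group, and $\varphi$ has no nontrivial automorphisms.

Let $U$ be the space of pairs of disjoint subsets of $\Aff^1$ of sizes $4$ and $2g-2$. Covers without automorphisms have a fine moduli space (see \cite{FV}). So the deformations of $\varphi$ form a connected finite \'etale cover $B\to U$ carrying a universal cover $\mathcal C\to\PP^1\times B$, all defined over a number field. Let $H\subseteq\Mod(C)=\Mod_g$ be the monodromy group of $\mathcal C\to B$. Concretely, if a braid in $\pi_1(U(\CC))$ is represented by a homeomorphism of $\PP^1(\CC)$ that lifts to $C$, then the lift belongs to $H$.

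\begin{prop}\label{hurwitz}
The group $H$ is $\ell$-dense for every odd prime $\ell$.
\end{prop}

\begin{proof}
For $1\leq j\leq 2g-2$, let $c_j$ be the preimage in $C_1$ of the segment $[j,j+1]$. For $1\leq j\leq 3$, let $e_j$ be its preimage in $E$. These simple closed curves avoid the slits, so we regard them as curves on $C$. The lifts of $\beta$ in $O_1$ and $O_E$ both join the ramification points over $b_1$ and $b_2$, and together they form a simple closed curve $d\subseteq C$.

The arc $\beta$ meets the real axis only at $1/2$ and $5/2$. Hence $d$ crosses each of $c_2$ and $e_2$ once and misses the other $c_j$ and $e_j$. It follows that
\[ e_1,\ e_2,\ d,\ c_2,\ c_3,\ \dots,\ c_{2g-2} \]
is a chain of length $2g$, and that $c_1$ meets only its fourth member, once. By Lemma~\ref{humphries}, the twists about these $2g+1$ curves generate $\Mod_g$.

The double cover of a disc branched at two points is an annulus, and the half-twist exchanging the two points lifts to the Dehn twist about its core \cite[\S9.4]{FM}. Apply this to small neighborhoods of $\beta$ and of the segments $[j,j+1]$ with $j\neq 4$. We find that $H$ contains
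\begin{equation}\label{twists}
T_d,\qquad T_{c_j}T_{e_j}\quad(1\leq j\leq 3),\qquad T_{c_j}\quad(5\leq j\leq 2g-2).
\end{equation}
The endpoints of $[4,5]$ have different ramification types, so there we use the full twist. The preimage of a neighborhood of $[4,5]$ consists of an annulus around $c_4$ and a disc in $E$. The full twist lifts to $T_{c_4}^2$ on the annulus, and to a homeomorphism of the disc fixing its boundary. Thus $T_{c_4}^2\in H$.

Let $G$ be a finite quotient of $\Mod_g$ in which Dehn twists have odd order. Write $\overline H$, $t_j$, $s_j$ for the images of $H$, $T_{c_j}$, $T_{e_j}$. Since $t_4^2\in\overline H$, we have $t_4\in\overline H$. Suppose that $j\leq 3$ and $t_{j+1}\in\overline H$. As $s_j$ commutes with $t_{j+1}$, the braid relation gives
\[ (t_js_j)\,t_{j+1}\,(t_js_j)^{-1}=t_jt_{j+1}t_j^{-1}=t_{j+1}^{-1}t_jt_{j+1}. \]
By \eqref{twists}, this shows that $t_j\in\overline H$, and then also $s_j\in\overline H$. Taking $j=3,2,1$ in turn, we see that $\overline H$ contains the images of all the generators. Hence $\overline H=G$.
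\end{proof}

\subsection{Proof of our first main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g\geq 3$. Every closed fiber of $\mathcal C\to B$ satisfies Proposition~\ref{obstruction}(b). The result follows from Proposition~\ref{hurwitz} and Theorem~\ref{criterion}.

For $g=2$, use the family $y^2=x(x^4-1)(x-t)$ over $\{t(t^4-1)\neq 0\}\subseteq\Aff^1_\QQ$. Every closed fiber satisfies Proposition~\ref{obstruction}(c), with $\varphi=x$. Join a base point $t_0$ to the five roots of $x(x^4-1)$ by arcs meeting only at $t_0$, and let $\gamma_1,\dots,\gamma_5$ be their preimages in the fiber. Moving $t$ along the $j$-th arc, around its endpoint, and back gives the monodromy $T_{\gamma_j}^2$.

The five arcs form a tree, so their half-twists generate the braid group on six strands. That group maps onto $\Mod_2$ \cite[\S9.4]{FM}, and hence the $T_{\gamma_j}$ generate $\Mod_2$. The monodromy group is therefore $\ell$-dense for every odd $\ell$, and Theorem~\ref{criterion} applies.
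\end{proof}

\section{Proof of Theorems~\ref{prescribed} and~\ref{families}}\label{sec:prescribed}

\subsection{Preliminary results}
The following lemma replaces the explicit generators of the previous section.

\begin{lemma}\label{connected}
Let $\PP$ be a complex projective space, let $\Delta\subseteq\PP$ be a hypersurface, and let $G$ be a finite quotient of $\pi_1(\PP\setminus\Delta)$. Let $\iota\colon X\to\PP$ be a nonconstant map from a smooth connected projective curve, with $\iota(X)\not\subseteq\Delta$. Suppose that for each $x\in\iota^{-1}(\Delta)$:
\begin{itemize}
\item $\Delta$ is smooth at $\iota(x)$;
\item a small loop around $\Delta$ near $\iota(x)$ has $\ell$-power order in $G$;
\item the multiplicity of $\iota^*\Delta$ at $x$ is prime to $\ell$.
\end{itemize}
Then $\pi_1(X\setminus\iota^{-1}(\Delta))$ maps onto $G$.
\end{lemma}

\begin{proof}
Let $Z\to\PP$ be the normalization of $\PP$ in the connected $G$-cover of $\PP\setminus\Delta$. The Fulton--Hansen theorem \cite{FH} says that if an irreducible complete variety maps to $\PP\times\PP$ with image of dimension greater than $\dim\PP$, then the preimage of the diagonal is connected. Applied to $X\times Z$, it shows that $X\times_\PP Z$ is connected.

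Away from $\Delta$, this fiber product is \'etale over $X$. Near a point over $\Delta$, the cover $Z$ has the analytic form $z^e=\varepsilon$, where $\varepsilon$ is a local equation of $\Delta$ and $e$ is a power of $\ell$. So the fiber product has the form $z^e=\tau^j$, where $\tau$ is a coordinate on $X$ and $\ell\nmid j$. This germ is irreducible. Being connected and locally irreducible, $X\times_\PP Z$ is irreducible. Its part over $X\setminus\iota^{-1}(\Delta)$ is therefore connected, as required.
\end{proof}

Fix integers $N\geq 3$, $m\geq 1$, and $0\leq\delta\leq m$ such that
\begin{equation}\label{parameters}
n:=Nm-2\delta\geq 3,\qquad\text{and put}\qquad g=2Nm-\delta-2.
\end{equation}
Let $A_e$ be the space of polynomials in $x$ of degree at most $e$. We view it as $H^0(\PP^1,\mathcal O(e))$, so that $x=\infty$ is treated like any other point. Let
\[ V=\Big\{\,\sum_{j=0}^3 f_j(x)w^j : f_j\in A_{Nm+\delta-j\delta}\Big\}. \]
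This is the space of sections of an ample line bundle on the Hirzebruch surface $\mathbf F_\delta\to\PP^1$. Let $\Delta\subseteq\PP(V)$ be the hypersurface of singular curves.

The Newton polygon of $V$ has two rows of interior lattice points, of sizes $Nm-1$ and $Nm-\delta-1$. So the smooth curves in $\PP(V)$ have genus $g$. Cr\'etois and Lang \cite[Theorem~1]{CL} proved that an ample complete linear system on a smooth complete toric surface has the whole mapping class group as monodromy if its adjoint system has two-dimensional image and its adjoint bundle has no root of order at least two. Here the adjoint polygon is two-dimensional and has an edge of lattice length one. Hence
\begin{equation}\label{onto}
\pi_1(\PP(V)\setminus\Delta)\longrightarrow\Mod_g\quad\text{is onto.}
\end{equation}
We also recall the local theory near a curve whose only singularity is one node. There $\Delta$ is smooth, and a small loop around it acts by a Dehn twist. A local equation for $\Delta$ is the value $\varepsilon(F)$ of $F$ at its unique critical point near the node, computed in a fixed local trivialization.

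We now impose the ramification condition. Put $R=\prod_{j=1}^\delta(x-j)$ and $\theta=w(w^2-R^2)$. For $c\in\{0,1,-1\}$, let $D_c\subseteq\mathbf F_\delta$ be the section $w=cR(x)$, and let $D=\{\theta=0\}$ be the union of these sections. They meet only at the points $(j,0)$ with $1\leq j\leq\delta$. Define
\[ \cH=\big\{h=(h_0,h_1,h_{-1})\in A_m^3 : R\text{ divides }h_1^N+h_{-1}^N-2h_0^N\big\}. \]
Evaluation at the roots of $R$ identifies $\cH$ with the product of an affine space and $\delta$ copies of the cone over a smooth plane curve. So $\cY=\cH\times A_n$ is a geometrically irreducible variety over $\QQ$, and it is an affine space if $\delta=0$. For $(h,a)\in\cY$, put
\[ F_{h,a}=a\theta+\frac{h_1^N+h_{-1}^N-2h_0^N}{2R}\,w^2+\frac{h_1^N-h_{-1}^N}{2}\,w+Rh_0^N\ \in V, \]
and let $C_{h,a}\subseteq\mathbf F_\delta$ be its zero locus. Substitution gives
\begin{equation}\label{restriction}
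F_{h,a}(x,cR)=R\,h_c^N\qquad\text{for }c\in\{0,1,-1\}.
\end{equation}
In particular, $F_{h,a}=0$ only when $(h,a)=0$. We let $\lambda\in\Gm$ act on $\cY$ by $(h,a)\mapsto(\lambda h,\lambda^Na)$. This multiplies $F_{h,a}$ by $\lambda^N$.

\begin{lemma}\label{nodal}
The general curve $C_{h,a}$ is smooth. There is a closed $\Gm$-stable subset $\cY'\subseteq\cY$ of codimension at least two, containing $\{h=0\}$ and the singular locus of $\cY$, with the following property. If $(h,a)\notin\cY'$ and $C_{h,a}$ is singular, then its only singularity is one node, and near $(h,a)$ the pullback of $\varepsilon$ is a unit times $\mu$ or $\mu^N$, for a function $\mu$ with $d\mu\neq 0$.
\end{lemma}

\begin{proof}
We show that the set of points where one of the stated properties fails has codimension at least two. Its closure is then the required $\cY'$.

\emph{Step 1: reduction to general $h$.}
Discard those $h$ for which some $h_c$ is the zero polynomial, or for which all three $h_c$ vanish at a root of $R$. These loci have codimensions $m+1$ and $2$, and the rest of $\cH$ is smooth.

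Fix any remaining $h$. By \eqref{restriction}, the linear system spanned by $F_{h,0}$ and $\theta A_n$ has finitely many base points, namely the zeros of $Rh_c$ on each $D_c$. At $(j,0)$, the linear part of $F_{h,a}$ is
\[ \tfrac12\big(h_1(j)^N-h_{-1}(j)^N\big)w+R'(j)h_0(j)^N(x-j). \]
This is nonzero, since otherwise the equation of $\cH$ would force all $h_c(j)$ to vanish. At any other base point, $d\theta\neq 0$, so $C_{h,a}$ is smooth there for general $a$. By Bertini's theorem, $C_{h,a}$ is smooth for general $a$. Consequently, the singular curves lying over any proper closed subset of $\cH$ form a set of codimension at least two, and we may take $h$ general.

\emph{Step 2: properties of a general $h$.}
We may assume that:
\begin{enumerate}
\item[(1)] $h_1^N-h_{-1}^N$ and the $h_c$ are nonzero at the roots of $R$;
\item[(2)] each $h_c$ has simple zeros, and the three have no common zero;
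\item[(3)] $\psi=F_{h,0}/\theta$ has only simple critical points on a general fiber of $\mathbf F_\delta\to\PP^1$.
\end{enumerate}
Indeed, (1) holds at general points of the cones. We may then add arbitrary elements of $RA_{m-\delta}$ to the $h_c$ independently, which gives (2) by Bertini's theorem. For (3), fix $x_0$ with $R(x_0)\neq 0$ and put $w_c=cR(x_0)$. On that fiber, $\psi=\sum_c r_c/(w-w_c)$, where $r_c$ is a nonzero multiple of $h_c(x_0)^N$ and so can be chosen freely. The critical points are the zeros of $\sum_c r_c\prod_{c'\neq c}(w-w_{c'})^2$. These quartics form a linear system without base points, so a general one has four distinct zeros. This condition is open in $x_0$, which gives (3).

By (1), (2), and \eqref{restriction}, no $C_{h,a}$ contains a fiber. Hence $\psi$ is nonconstant on every fiber. Also, each fiber meets $C_{h,a}$ with total multiplicity three, and so contains at most one singular point.

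\emph{Step 3: counting conditions on $a$.}
Use local coordinates $(s,y)$ centered at a point $z\in\mathbf F_\delta$, with $s$ a coordinate on the base. Suppose first that $z\notin D$. The curve is then $\psi(s,y)+a(s)=0$. It can be singular at $z$ only if $z$ lies on the curve $\psi_y=0$, and being singular there prescribes $a(0)$ and $a'(0)$. If $\psi_{yy}(z)\neq 0$, a singularity other than a node also prescribes $a''(0)$. By Step~2, there are only finitely many $z$ with $\psi_y(z)=\psi_{yy}(z)=0$.

Suppose next that $z\in D$. If $C_{h,a}$ is singular at $z$, then by Step~1, $z$ is one of the finitely many zeros of some $h_c$ on $D_c$. Choose $y$ so that $D_c=\{y=0\}$. Then
\begin{equation}\label{local}
F_{h,a}=s^Nu(s)+y\,v(s,y),
\end{equation}
where $u$ is a unit, and $v$ is the sum of $a(s)$ times a unit and a term independent of $a$. The point $z$ is singular when $v(z)=0$, which prescribes $a(0)$. It is a node unless $v_s(z)=0$, which also prescribes $a'(0)$.

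Since $n\geq 3$, the values of $a,a',a''$ at one point are independent, as are the values of $a,a'$ at two distinct points. Subtracting the dimension of the set of possible positions of the singular points, we see that two singular points, or one singularity other than a node, occur in codimension at least two in $A_n$.

\emph{Step 4: multiplicities.}
If the node $z$ is not on $D$, the critical value of $\psi+a$ has derivative $1$ with respect to $a(0)$. So we may take $\mu$ to be the pullback of $\varepsilon$.

If $z\in D_c$, then \eqref{local} holds analytically in $(h,a)$, with $s$ centered at the moving simple zero of $h_c$. Let $\mu$ be the value of $v$ at $s=y=0$. Then $d\mu\neq 0$. As $v_s(z)\neq 0$, we may use $(y,v)$ as coordinates, and
\[ F_{h,a}=yv+\xi^N,\qquad\text{where }\xi=s\,u^{1/N}. \]
The function $\xi$ vanishes at $(y,v)=(0,\mu)$ and has $\xi_v\neq 0$. Its value at $(y,v)=(0,0)$ is thus a unit times $\mu$. At the critical point we have $v=-N\xi^{N-1}\xi_y$ and $y=-N\xi^{N-1}\xi_v$. Since $N\geq 3$, it follows that the value of $\xi$ there is also a unit times $\mu$. The critical value $\xi^N+O(\xi^{2N-2})$ is therefore a unit times $\mu^N$.
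\end{proof}

Let $B$ be the open subset of the smooth locus of $\cY$ on which $C_{h,a}$ is a smooth curve.

\begin{prop}\label{trigonal}
The monodromy group of the family $\{C_{h,a}\}$ over $B$ is $\ell$-dense for every $\ell\nmid N$. Each fiber has a nonconstant map to $\PP^1$ whose ramification indices over $0$, $1$, and $-1$ are all divisible by $N$.
\end{prop}

\begin{proof}
The quotient $\overline{\cY}=(\cY\setminus\{0\})/\Gm$ is an irreducible projective variety, and $(h,a)\mapsto F_{h,a}$ induces a finite morphism $\overline{\cY}\to\PP(V)$. Outside the image of $\cY'$, the variety $\overline{\cY}$ is smooth and the quotient map is a $\Gm$-torsor. A general complete intersection curve $X\subseteq\overline{\cY}$ is smooth and connected, avoids the image of $\cY'$, and is transverse to the reduced preimage of $\Delta$. By Lemma~\ref{nodal}, the map $X\to\PP(V)$ meets $\Delta$ only at curves with one node, each time with multiplicity $1$ or $N$.

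Let $G$ be a finite quotient of $\Mod_g$ in which Dehn twists have $\ell$-power order. By \eqref{onto} and Lemma~\ref{connected}, the loops in $X$ avoiding $\Delta$ already generate $G$. These loops lift to $B$, because $\Gm$ is connected. This proves the first assertion.

Now let $C=C_{h,a}$ be smooth. It is irreducible of degree three over $\PP^1$, so $\varphi=w/R$ is nonconstant on $C$. By \eqref{restriction}, the divisor $D_c\cdot C$ is the sum of $\sum_{j=1}^\delta(j,0)$ and $N$ times an effective divisor. For $c\neq c'$, the divisor of $(\varphi-c)/(\varphi-c')$ is $D_c\cdot C-D_{c'}\cdot C$, which is therefore divisible by $N$. This proves the second assertion.
\end{proof}

\subsection{Proof of our second main theorem}

\begin{proof}[Proof of Theorem~\ref{prescribed}]
We have $N\geq 3$. Write $g=2Nm-\delta-2$ with $0\leq\delta<2N$. If $g\geq 4N^2$, then $m>2N>\delta$, and $Nm-2\delta>(N-2)m\geq 3$. If $g\equiv -2\pmod{2N}$, then $\delta=0$ and $Nm\geq 3$. In both cases \eqref{parameters} holds, and Proposition~\ref{trigonal} applies.

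For each $p\in P$, the closed fibers of that family satisfy Proposition~\ref{obstruction}(a), with $q=p$ if $p$ is odd and $q=4$ if $p=2$. No prime of $\Sigma$ divides $N$, so Theorem~\ref{criterion} gives the required curve. When $\delta=0$, the base $B$ is open in an affine space over $\QQ$, which gives the last assertion.
\end{proof}

\subsection{Exceptional primes of families}

\begin{proof}[Proof of Theorem~\ref{families}]
Consider the family just used. By Lemma~\ref{dense}, its monodromy group has dense image in $\Gamma^{(\ell)}_g$ for every $\ell\notin P$. If its closure in $\Gamma_g^{(p)}$ were open for some $p\in P$, Proposition~\ref{specialize} would give a quasi-$p$-full fiber, contrary to Proposition~\ref{obstruction}. So $\mathcal E=P$.

For the first assertion, let $g\geq 3$, and let $H\subseteq\Mod_g$ be a finitely generated group whose closure in $\Gamma^{(p)}_g$ is open for some $p$. We show that $H$ has dense image in $\Gamma_g^{(\ell)}$ for almost all $\ell$.

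Let $\mathcal T\subseteq\Mod_g$ be the Torelli group, and put $M=\bigwedge^3H_1(S_g,\ZZ)/H_1(S_g,\ZZ)$. By Johnson \cite{Johnson}, the outer action on the two-step nilpotent quotient of $\pi_g$ gives a surjection $\mathcal T^{\mathrm{ab}}\to M$ whose kernel is a finite $2$-group. Let $\mathbf G$ be the Zariski closure of $\Mod_g$ in the outer automorphism group of the rational Malcev completion of that quotient. The kernel of the action of this outer automorphism group on homology is a vector group, on which $-1\in\Sp_{2g}(\ZZ)$ acts by $-1$. So every cocycle of $\Sp_{2g}(\ZZ)$ with values in its quotient by $M_\QQ$ is a coboundary. It follows that $\mathbf G$ is an extension of $\Sp_{2g}$ by $M_\QQ$. In particular, $\mathbf G(\CC)$ is connected and simply connected.

For every $\ell$, the map $\Mod_g\to\mathbf G(\QQ)$ extends continuously to $\Gamma_g^{(\ell)}\to\mathbf G(\QQ_\ell)$. The hypothesis at $p$ thus makes $H$ Zariski dense in $\mathbf G$. By strong approximation \cite[Theorem~5.4]{Nori}, a finitely generated Zariski dense subgroup of $\mathbf G(\QQ)$ has closure $\mathbf G(\ZZ_\ell)$ for almost all $\ell$. This applies to both $H$ and $\Mod_g$. It now suffices to show that, for odd $\ell$, the kernel of $\Gamma_g^{(\ell)}\to\mathbf G(\QQ_\ell)$ lies in $\Phi(\Gamma^{(\ell)}_g)$.

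The closure $\overline{\mathcal T}$ of $\mathcal T$ in $\Gamma_g^{(\ell)}$ is a normal pro-$\ell$ subgroup. By the congruence subgroup property \cite{BMS}, the group $\Gamma_g^{(\ell)}/\overline{\mathcal T}$ is a quotient of $\Sp_{2g}(\widehat\ZZ)$. For $\ell'\neq\ell$, the perfect factor $\Sp_{2g}(\ZZ_{\ell'})$ has pro-$\ell$ image, hence trivial image. So $\overline{\mathcal T}$ is the kernel of $\Gamma^{(\ell)}_g\to\Sp_{2g}(\ZZ_\ell)$. For odd $\ell$, Johnson's theorem identifies the abelianization of $\overline{\mathcal T}$ with $M\otimes\ZZ_\ell$, which embeds in $\mathbf G(\QQ_\ell)$. The kernel in question is therefore the closed commutator subgroup of $\overline{\mathcal T}$, and this lies in $\Phi(\overline{\mathcal T})\subseteq\Phi(\Gamma^{(\ell)}_g)$.
\end{proof}

\section{Further questions}

Theorem~\ref{main} answers Question~\ref{q} for $g\geq 2$ by showing that (ii) does not imply (i). We have not treated genus one, and we have not decided whether (ii) implies (iii). The proof of Theorem~\ref{families} establishes the latter implication for monodromy groups of families of proper curves with $g\geq 3$. For a single curve over a number field, one would also need to know that the Ceresa class is nonzero modulo almost every prime.

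One may also ask which primes can be exceptional in a fixed genus. By the Riemann--Hurwitz formula, a map as in Proposition~\ref{obstruction}(a) exists only when $q\leq 2g+1$. Is there a bound, depending only on $g$, for the primes in $\mathcal E$ whenever $\mathcal E$ is finite?

\end{document}
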